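# Uniform null controllability and operator estimates for non-periodically perforated domains: strange term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Laplacian in a bounded domain perforated by many small cavities of arbitrary shapes and positions. Each cavity carries a Dirichlet, Neumann or Robin condition. In dimensions two and three the cavities may have any size up to the critical one, at which the strange term appears. We prove the Lebeau–Robbiano spectral inequality on the whole spectrum, with the optimal factor $e^{C\sqrt\Lambda}$ and a constant independent of the perforation. Consequently, the heat equation is null controllable from any fixed open set at the uniform cost $Ce^{C/T}$, and the optimal controls converge in operator norm to those of the homogenized equation. For larger cavities the uniformity fails. In higher dimensions the positive results hold for a range of subcritical sizes.

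## 1. Introduction

When a domain is perforated by cavities of a certain critical size, the homogenized equation acquires a potential, known as the strange term [MK, CM]. The classical convergence theorems have recently been strengthened to operator estimates, that is, to bounds for the norm of the difference of the resolvents. Periodic and nearly periodic perforations were treated in [CDR, KPo, KPl]. Borisov [B] obtained such estimates for non-periodic perforations by cavities of arbitrary shapes with Dirichlet and nonlinear Robin conditions. For later work see [CCZ, Sa].

These results describe the lower part of the spectrum. They leave open whether the perforated problem inherits those properties of the homogenized one that involve all frequencies at once. A basic property of this kind is the spectral inequality
$$\|u\|_{L_2}\le e^{C\sqrt\Lambda}\|u\|_{L_2(\mathcal O)}.\tag{1.1}$$
Here $u$ is a sum of eigenfunctions with eigenvalues at most $\Lambda$, and $\mathcal O$ is an open set. The inequality holds in each fixed smooth domain and implies that the heat equation can be steered to zero from $\mathcal O$ [LR, JL, LZ]. The known proofs give no control of $C$ as the cavities shrink and multiply. An operator estimate of order $\varepsilon^\alpha$ transfers (1.1) from the homogenized operator only while $\varepsilon^\alpha e^{C\sqrt\Lambda}$ is small, that is, for $\Lambda\lesssim\ln^2\varepsilon$.

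Uniform null controllability belongs to the open problems on control and homogenization surveyed by Zuazua [Z]. In perforated domains, uniform *approximate* controllability of parabolic equations was proved in [DN]. The wave equation with small holes was studied in [CDZ], with controls acting also on the holes. For oscillating coefficients, uniform null controllability is known in dimension one [LoZ, AE], and unique continuation on large scales was studied in [KZ, AKS]. We are not aware of a uniform null controllability result for finely perforated domains, even for periodically placed balls.

In this paper we prove (1.1) for all $\Lambda\ge1$, with a constant independent of the perforation. The geometry is that of [B], with smoother boundaries, and in dimensions two and three the critical size is included. We deduce uniform null controllability and an operator estimate for the optimal controls. In these dimensions the restriction on the size is sharp, and so is the dependence on frequency and time.

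The proof uses a Carleman estimate. At moderate frequencies the cavities are a small perturbation. At high frequencies they are not, and we make a well with the profile $|x|^{1/5}$ in the weight at each cavity. The Hessian of this profile has positive trace on every two-dimensional plane, so the wells preserve pseudoconvexity. The usual proof of (1.1) adds a variable, which turns the cavities into cylinders and destroys this positivity. We use instead the sequence of powers of the operator applied to $u$. It solves an elliptic system with an almost normal constant coefficient.

Several ingredients have precedents. Low and high frequencies are treated by different methods in [LoZ]. Planar Carleman weights with singularities at many points appear in [DF], and functions with positive traces on planes are studied in [HL]. The use of two weights with different critical points is due to Burq [Bu]. Reducing a parabolic question to an elliptic one goes back to [LO].

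## 2. Problem and main results

### 2.1. Formulation of problem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary, and let $\mathcal O\subset\Omega$ be a non-empty open set. For a small $\varepsilon>0$ we take finitely many points $M_k$, numbers $a_k>0$, and compact sets $\omega_{k,\varepsilon}\subset B_1(0)$, each the closure of an open set. All of them may depend on $\varepsilon$. Put
$$\omega_k^\varepsilon:=M_k+a_k\omega_{k,\varepsilon},\qquad \Omega^\varepsilon:=\Omega\setminus\bigcup_k\omega_k^\varepsilon .$$

On $\partial\Omega$ we impose the Dirichlet condition. On each $\partial\omega_k^\varepsilon$ we impose either the Dirichlet condition or the Robin condition
$$\partial_\nu u+a_k^{-1}b_k\big((x-M_k)/a_k\big)u=0,\qquad b_k\ge0,$$
where $\nu$ is the outward normal of $\Omega^\varepsilon$. Let $\mathcal H_\varepsilon$ be $-\Delta$ with these conditions. It is the non-negative self-adjoint operator in $L_2(\Omega^\varepsilon)$ with the form
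$$\mathfrak h[u]=\int_{\Omega^\varepsilon}|\nabla u|^2\,dx+\sum_{k\ \text{Robin}}a_k^{-1}\int_{\partial\omega_k^\varepsilon}b_k|u|^2\,ds .$$
Its resolvent and its semigroup $\mathcal S_\varepsilon(t)=e^{-t\mathcal H_\varepsilon}$ are extended by zero to operators in $L_2(\Omega)$.

A function $f\in L_2((0,T)\times\mathcal O)$ is a *null control* for $y_0\in L_2(\Omega)$ if the solution of $\partial_ty+\mathcal H_\varepsilon y=f$, $y(0)=y_0$, vanishes at time $T$:
$$\mathcal S_\varepsilon(T)y_0+\int_0^T\mathcal S_\varepsilon(T-t)f(t)\,dt=0 .$$
If null controls exist, exactly one has the least norm. We denote it by $\mathcal K_\varepsilon^Ty_0$. It depends linearly on $y_0$.

### 2.2. Main assumptions

**A1.** The balls $B_{2\varepsilon}(M_k)$ are disjoint and lie in $\Omega$. For a fixed $\gamma>0$,
$$a_k\le e^{-1/(\gamma\varepsilon^2)}\quad(n=2),\qquad a_k\le\gamma\varepsilon^3\quad(n\ge3).\tag{2.1}$$

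**A2.** The sets $B_2(0)\setminus\omega_{k,\varepsilon}$ are connected and uniformly of class $C^4$: in balls of a fixed radius they are subgraphs of functions with uniformly bounded $C^4$-norms. The functions $b_k$ are uniformly bounded in $C^3(\partial\omega_{k,\varepsilon})$.

For $n=2,3$, the bounds (2.1) are the critical sizes that produce the strange term. We assume neither periodicity nor the existence of a homogenized limit.

### 2.3. Main results

Constants denoted by $C$, $c$, $\varepsilon_0$ depend only on $\Omega$, $\mathcal O$, $\gamma$ and the bounds in A2.

**Theorem 2.1.** *Let A1 and A2 hold and $\varepsilon\le\varepsilon_0$. For every $\Lambda\ge1$ and every linear combination $u$ of eigenfunctions of $\mathcal H_\varepsilon$ with eigenvalues at most $\Lambda$,*
$$\|u\|_{L_2(\Omega^\varepsilon)}\le e^{C\sqrt\Lambda}\|u\|_{L_2(\mathcal O\cap\Omega^\varepsilon)}.\tag{2.2}$$

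**Theorem 2.2.** *Under the same assumptions, every $y_0$ has a null control in every time $T>0$, and*
$$\|\mathcal K_\varepsilon^T\|\le Ce^{C/T}.\tag{2.3}$$
*Suppose in addition that, for some non-negative self-adjoint operator $\mathcal H_0$ in $L_2(\Omega)$,*
$$\delta_\varepsilon:=\|(\mathcal H_\varepsilon+1)^{-1}-(\mathcal H_0+1)^{-1}\|\to0\quad\text{as }\varepsilon\to0 .$$
*Then the optimal control operator $\mathcal K_0^T$ of $\mathcal H_0$ is well defined, and for each $T>0$ and all small $\varepsilon$,*
$$\|\mathcal K_\varepsilon^T-\mathcal K_0^T\|\le C_T\,|\ln\delta_\varepsilon|^{-1/2}.\tag{2.4}$$

**Theorem 2.3.** *Let $n\in\{2,3\}$ and $\overline{\mathcal O}\subset\Omega$. Let $a=a(\varepsilon)\le\varepsilon$ be supercritical, that is, $\varepsilon^2|\ln a|\to0$ if $n=2$, and $\varepsilon^3/a\to0$ if $n=3$. Then there are perforations by Dirichlet balls with $a_k=a$, satisfying all the assumptions except (2.1), for which (2.2) fails for every $\varepsilon$-independent constant and $\|\mathcal K_\varepsilon^T\|\to\infty$ for every $T$.*

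The operator estimates of [B, Theorem 2.1] give $\delta_\varepsilon\to0$, with a rate, for non-periodic perforations of critical size whose capacity density converges. There $\mathcal H_0=-\Delta+V$, and $V$ is the strange term. So for $n=2,3$ the optimal control of the perforated medium converges, uniformly in the initial state, to the optimal control of the equation with the strange term. If $\delta_\varepsilon$ is bounded by a power of $\varepsilon$, the rate in (2.4) is $|\ln\varepsilon|^{-1/2}$.

If $\mathcal O$ is not dense, the orders $\sqrt\Lambda$ and $1/T$ cannot be improved even in the absence of cavities [JL, Mi1]. We do not claim that (2.4) is order sharp. For $n\ge4$ condition (2.1) is subcritical, and the critical size remains open. We treat the Laplacian with linear boundary conditions, not the general operator and the nonlinear conditions of [B].

## 3. Auxiliary lemmata

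We write $\|\cdot\|_D$ for the $L_2$-norm over $D$, or over $D\cap\Omega^\varepsilon$ if the function is defined only there. When one cavity is considered, all balls are centered at its point $M_k$.

**Lemma 3.1.** *Let $\omega=\omega_{k,\varepsilon}$.*

(i) *There is a linear extension operator $E:W_2^1(B_2\setminus\omega)\to W_2^1(B_2)$ with $\|\nabla Eu\|_{B_2}\le C\|\nabla u\|_{B_2\setminus\omega}$.*

(ii) *There is a fixed $\vartheta\in(0,1)$ with the following property. If $U$ is harmonic in $(B_{12}\setminus\omega)\times(-2,2)$ and satisfies the boundary condition of the cavity on $\partial\omega\times(-2,2)$, then*
$$\|U\|_{(B_9\setminus\omega)\times(-1,1)}\le C\|U\|^{\vartheta}_{(B_{12}\setminus B_9)\times(-2,2)}\|U\|^{1-\vartheta}_{(B_{12}\setminus\omega)\times(-2,2)}.$$

*Proof.* Bounded, connected, uniformly Lipschitz domains admit uniformly bounded extension operators [Ch] and a uniform Poincaré inequality [BC]. Extending $u$ minus its mean and adding the mean back gives (i).

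For (ii) we use interior propagation of smallness [ARRV, Theorem 5.1]. Let $U$ solve $\operatorname{div}(A\nabla U)+cU=0$ in a bounded domain $Z$, with $A$ symmetric, elliptic and Lipschitz and $c$ bounded. Let $G\subset Z$ be a domain at a positive distance from $\partial Z$ that contains a ball $B$. Then
$$\|U\|_G\le C\|U\|_B^{\vartheta}\|U\|_Z^{1-\vartheta}.$$
The constants depend only on the bounds for the coefficients, that distance, the radius of $B$, and the size of $Z$.

In the Robin case, write $U=e^\chi\tilde U$, where $\chi=\chi(x)$ is uniformly $C^2$ and $\partial_\nu\chi=-b_k$. Then $\tilde U$ satisfies the Neumann condition and
$$\operatorname{div}(e^{2\chi}\nabla\tilde U)+e^\chi(\Delta e^\chi)\tilde U=0.$$
Reflect $\tilde U$ evenly across $\partial\omega$ in normal coordinates. In the Dirichlet case, reflect $U$ oddly. The result solves an equation of the above type in a domain enlarged by a collar of fixed width. Apply the quoted inequality with $G=(B_{11}\setminus\omega)\times(-1,1)$ and a ball in the outer shell. $\square$

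By scaling and the Friedrichs inequality, if $r\ge2a_k$ and $u\in W_2^1(B_r\setminus\omega_k^\varepsilon)$ vanishes on $\partial B_r$, then
$$\|Eu\|_{B_r}+r\|\nabla Eu\|_{B_r}\le Cr\|\nabla u\|_{B_r\setminus\omega_k^\varepsilon}.\tag{3.1}$$

From now on functions may take values in the real space $\ell_2$, with inner product $\langle\cdot,\cdot\rangle$. Linear $L_2$-estimates extend to them by summation over the components. So does Lemma 3.1(ii), by Hölder's inequality.

Let $Q$ be a bounded operator in $\ell_2$, and put $[Q]:=\|Q^*Q-QQ^*\|$. We call $\mathbf u\in L_2(\Omega^\varepsilon;\ell_2)$ a *$Q$-solution* if its components lie in the domain of $\mathcal H_\varepsilon$ and $\mathcal H_\varepsilon\mathbf u=Q\mathbf u$. Testing with $\chi^2\mathbf u$, for a real Lipschitz function $\chi$, gives the Caccioppoli inequality
$$\|\nabla(\chi\mathbf u)\|^2\le\|Q\|\,\|\chi\mathbf u\|^2+\big\||\nabla\chi|\,\mathbf u\big\|^2.\tag{3.2}$$
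We denote $D(R):=B_{12R}\setminus B_{9R}$.

**Lemma 3.2.** *There is $c_0>0$ with the following property. Let $a_k\le R\le\varepsilon/12$, and suppose that either $R^2\|Q\|\le c_0$ or $R=a_k$. Then every $Q$-solution satisfies*
$$\|\mathbf u\|_{B_{9R}}\le Ce^{CR\|Q\|^{1/2}}\|\mathbf u\|_{D(R)}.$$

*Proof.* In the first case take a cut-off $\chi$ equal to $1$ in $B_{9R}$ and to $0$ outside $B_{12R}$. By (3.1) and (3.2),
$$\|\chi\mathbf u\|^2\le CR^2\|Q\|\,\|\chi\mathbf u\|^2+C\|\mathbf u\|_{D(R)}^2,$$
and the first term on the right is absorbed.

In the second case rescale so that $R=a_k=1$, which replaces $Q$ by $R^2Q$. The function
$$U(x,t):=\sum_{j\ge0}\frac{t^{2j}}{(2j)!}Q^j\mathbf u(x)$$
is harmonic in $(x,t)$ and satisfies the boundary condition. We have $|U|\le e^{|t|\|Q\|^{1/2}}|\mathbf u|$ for all $t$, and $|U|\ge|\mathbf u|/3$ for $|t|\le(1+\|Q\|)^{-1/2}$. Put $X=\|\mathbf u\|_{B_9}$ and $Y=\|\mathbf u\|_{D(1)}$. Lemma 3.1(ii) gives
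$$X\le Ce^{C\|Q\|^{1/2}}Y^\vartheta(X+Y)^{1-\vartheta},$$
and the claim follows. $\square$

The next lemma removes a cavity at a cost proportional to its capacity. Put $\varkappa(s):=s^{n-2}$ for $n\ge3$ and $\varkappa(s):=1/|\ln s|$ for $n=2$.

**Lemma 3.3.** *Let $2a_k\le R\le\varepsilon/12$ and $R^2\|Q\|\le c_0$, with $c_0$ small enough. For each $Q$-solution there is $\tilde{\mathbf u}\in W_2^2(B_{12R};\ell_2)$, equal to $\mathbf u$ on $D(R)$, such that*
$$\|\tilde{\mathbf u}\|_{B_{12R}}\le C\|\mathbf u\|_{D(R)},\qquad \|(\Delta+Q)\tilde{\mathbf u}\|_{B_{12R}}\le CR^{-2}\varkappa(a_k/R)\|\mathbf u\|_{D(R)}.$$

*Proof.* Rescale so that $R=1$. Put $a=a_k\le1/2$, $\varkappa=\varkappa(a)$ and $Y=\|\mathbf u\|_{D(1)}$. The form
$$\mathfrak a(\mathbf x,\mathbf y):=\int_{B_8}\big(\langle\nabla\mathbf x,\nabla\mathbf y\rangle-\langle Q\mathbf x,\mathbf y\rangle\big)\,dx$$
is coercive on $\mathring W_2^1(B_8;\ell_2)$. Let $\mathbf v$ solve $(\Delta+Q)\mathbf v=0$ in $B_8$ with $\mathbf v=\mathbf u$ on $\partial B_8$. Lemma 3.2, (3.2) and interior regularity give
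$$\|\mathbf v\|_{W_2^1(B_8)}+\sup_{B_1}(|\mathbf v|+|\nabla\mathbf v|)\le CY.$$
Let $\psi$ equal $1$ in $B_a$, vanish outside $B_1$, and be harmonic in between. Then $\|\psi\|^2_{W_2^1}\le C\varkappa$.

The function $(1-\psi)\mathbf v$ vanishes on the cavity. Hence $\boldsymbol\varphi:=\mathbf u-(1-\psi)\mathbf v$, extended by zero outside $B_8$, is an admissible test function. The equations for $\mathbf u$ and $\mathbf v$ give
$$\mathfrak h[\boldsymbol\varphi]-(Q\boldsymbol\varphi,\boldsymbol\varphi)=-\mathfrak a((1-\psi)\mathbf v,E\boldsymbol\varphi)=\mathfrak a(\psi\mathbf v,E\boldsymbol\varphi).$$
By (3.1), $\|E\boldsymbol\varphi\|_{W_2^1}\le C\varkappa^{1/2}Y$. The same bound then holds for $\mathbf w:=E\boldsymbol\varphi-\psi\mathbf v$. This function equals $\mathbf u-\mathbf v$ outside the cavity, so $\mathfrak a(\mathbf w,\mathbf y)=0$ for all $\mathbf y\in\mathring W_2^1(B_8;\ell_2)$ vanishing on $B_a$.

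Let $\mathbf g$ be supported in $B_8\setminus B_4$, and let $\mathbf z\in\mathring W_2^1(B_8;\ell_2)$ solve $-(\Delta+Q^*)\mathbf z=\mathbf g$. Then $|\mathbf z|+|\nabla\mathbf z|\le C\|\mathbf g\|$ in $B_1$, and
$$|(\mathbf w,\mathbf g)|=|\mathfrak a(\mathbf w,\mathbf z)|=|\mathfrak a(\mathbf w,\psi\mathbf z)|\le C\varkappa Y\|\mathbf g\|.$$
Thus $\|\mathbf u-\mathbf v\|_{B_8\setminus B_4}\le C\varkappa Y$. By interior regularity the same bound holds in $W_2^1(B_7\setminus B_5)$.

Take $\tilde{\mathbf u}:=\chi\mathbf v+(1-\chi)\mathbf u$, where $\chi$ is smooth, $\chi=1$ in $B_5$ and $\chi=0$ outside $B_7$. Then $(\Delta+Q)\tilde{\mathbf u}=[\Delta,\chi](\mathbf v-\mathbf u)$, and both estimates follow. $\square$

We now prove a Carleman estimate for $\Delta+Q$ under explicit hypotheses. Let $Q_s$ and $Q_a$ be the symmetric and antisymmetric parts of $Q$. For a real weight $\Phi$ put $g:=|\nabla\Phi|$, $N:=\nabla\Phi/g$, and
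$$P:=e^\Phi(\Delta+Q)e^{-\Phi}=S+A,\qquad S:=\Delta+g^2+Q_s,\qquad A:=-2\nabla\Phi\cdot\nabla-\Delta\Phi+Q_a .$$

**Lemma 3.4.** *For each $C_0$ there is $\sigma_*>0$ with the following property. Let $v\in W_2^2(\Omega;\ell_2)$ vanish on $\partial\Omega$. Let $\Phi$ and $h>0$ be smooth near $\operatorname{supp}v$, and let $\partial_\nu\Phi\le0$ on $\partial\Omega$. Put $p:=h-\Phi''(N,N)$, and suppose that on $\operatorname{supp}v$*
$$|\Phi''|\le C_0h,\qquad \Phi''(N,N)+\Phi''(e,e)\ge2h\quad\text{for all unit }e\perp N,\tag{3.3}$$
$$h+\|Q\|\le\sigma_*g^2,\qquad|\Delta p|+|\Delta^2\Phi|+[Q]\le\sigma_*hg^2.\tag{3.4}$$
*Then*
$$\tfrac12\|Av\|^2+\int_\Omega hg^2|v|^2\,dx\le\|Pv\|^2.$$

*Proof.* In this proof $C$ depends only on $C_0$ and $n$. Write $S_0=S-Q_s$ and $A_0=A-Q_a$. Integration by parts gives $(S_0v,Q_av)=(Q_sv,A_0v)=0$ and
$$2(S_0v,A_0v)=\int_\Omega\Big(4\Phi''(\nabla v,\nabla v)+4g^2\Phi''(N,N)|v|^2-\Delta^2\Phi\,|v|^2\Big)dx-2\int_{\partial\Omega}\partial_\nu\Phi\,|\partial_\nu v|^2ds .$$
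The boundary contribution is non-negative. We also have
$$4(Q_sv,Q_av)=\|Qv\|^2-\|Q^*v\|^2\ge-[Q]\,\|v\|^2,$$
$$\int p\big(|\nabla v|^2-g^2|v|^2\big)=-\int p\,\langle Sv-Q_sv,v\rangle+\tfrac12\int\Delta p\,|v|^2 .$$

By the definition of $p$ and (3.3), $\Phi''(N,N)+p=h$ and $\Phi''(e,e)-p\ge h$ for unit $e\perp N$. Hence
$$\Phi''(\xi,\xi)-p|\xi|^2\ge-Ch(N\cdot\xi)^2,\qquad\xi\in\mathbb R^n.$$
Combining these relations, we get
$$\begin{aligned}\|Pv\|^2\ge{}&\|Sv\|^2+\|Av\|^2+4\int hg^2|v|^2-C\int h|N\cdot\nabla v|^2\\&-C\int h|v|\big(|Sv|+\|Q\||v|\big)-C\int\big(|\Delta p|+|\Delta^2\Phi|+[Q]\big)|v|^2 .\end{aligned}$$

Since $2gN\cdot\nabla v=-Av-\Delta\Phi\,v+Q_av$, condition (3.4) gives
$$h|N\cdot\nabla v|^2\le C\sigma_*\big(|Av|^2+hg^2|v|^2\big).$$
Moreover, $Ch|v||Sv|\le|Sv|^2+C\sigma_*hg^2|v|^2$. The remaining error terms are at most $C\sigma_*hg^2|v|^2$. It suffices to take $\sigma_*$ small. $\square$

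## 4. Uniform unique continuation

Fix concentric balls $O_0\Subset O_1\Subset\dots\Subset O_5\Subset\mathcal O$. This section proves the following statement.

**Lemma 4.1.** *There are $\varepsilon_0>0$, $\tau_0\ge1$, $\sigma_1\in(0,1)$ and $C_1>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $\tau\ge\tau_0$ and*
$$\|Q\|\le\sigma_1\tau^2,\qquad[Q]\le\sigma_1\tau^3,\tag{4.1}$$
*then every $Q$-solution satisfies $\|\mathbf u\|_\Omega\le e^{C_1\tau}\|\mathbf u\|_{O_4}$.*

There is a function $\psi_0\in C^\infty(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$, and has no critical points in $\overline\Omega\setminus O_0$; see [FI, Lemma 1.1] and [Co, Lemma 2.68]. Put $\phi:=e^{\lambda\psi_0}$, so that
$$\phi''=\lambda\phi\,(\psi_0''+\lambda\nabla\psi_0\otimes\nabla\psi_0).$$
Fix $\lambda$ large. Then $\partial_\nu\phi\le0$ on $\partial\Omega$, and there is $\sigma_0>0$ such that on $\overline\Omega\setminus O_0$
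$$|\nabla\phi|\ge1,\qquad\phi''(N,N)+\phi''(e,e)\ge3\tag{4.2}$$
for all orthonormal pairs $N,e$ with $\big|N-\nabla\phi/|\nabla\phi|\big|\le\sigma_0$.

Let $\zeta$ be a smooth cut-off that vanishes near $\overline{O_1}$ and equals $1$ outside $O_2$. We call a cavity *remote* if $B_{2\varepsilon}(M_k)\cap O_2=\emptyset$. For the other cavities, $B_{2\varepsilon}(M_k)\subset O_3$ once $\varepsilon$ is small.

### 4.1. Moderate frequencies: $\tau\le\varepsilon^{-7/3}$

Put $R:=\min(\varepsilon/12,1/\tau)$. Then $R\ge\varepsilon^{7/3}\ge2a_k$ for small $\varepsilon$, and $R^2\|Q\|\le\sigma_1\le c_0$. Apply Lemma 3.3 at every cavity, and leave $\mathbf u$ unchanged elsewhere. This gives $\tilde{\mathbf u}\in W_2^2(\Omega;\ell_2)$, vanishing on $\partial\Omega$.

By Lemmata 3.2 and 3.3, the norms of $\mathbf u$ and $\tilde{\mathbf u}$ over each ball $B_{12R}(M_k)$ are comparable. The function $(\Delta+Q)\tilde{\mathbf u}$ is supported in these balls, and on each of them
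$$\|(\Delta+Q)\tilde{\mathbf u}\|\le Cq\|\tilde{\mathbf u}\|,\qquad q:=R^{-2}\max_k\varkappa(a_k/R).\tag{4.3}$$
By (2.1),
$$q\le C\varepsilon^2R^{-2}\quad(n=2),\qquad q\le C\varepsilon^{3(n-2)}R^{-n}\quad(n\ge3).$$
In particular, $q\le C$ if $R=\varepsilon/12$, and $q\le C\tau^2$ in all cases.

Take $\Phi=\tau\phi$, $h=\tau$ and $v=e^\Phi\zeta\tilde{\mathbf u}$. By (4.1) and (4.2), Lemma 3.4 applies if $\tau_0$ is large and $\sigma_1$ is small. It gives
$$\tfrac12\|Av\|^2+\tau^3\|v\|^2\le\|Pv\|^2.\tag{4.4}$$

Let $\mathcal B$ be the union of the balls $B_{12R}(M_k)$ over the remote cavities. On each of these balls $e^\Phi$ varies by a bounded factor. Interior regularity and (4.3) give $\|\tilde{\mathbf u}\|_{W_2^1(O_2)}\le C\tau^2\|\mathbf u\|_{O_4}$. Therefore
$$\|Pv\|^2\le Cq^2\|v\|_{\mathcal B}^2+e^{C\tau}\|\mathbf u\|_{O_4}^2.\tag{4.5}$$

We use the term $\|Av\|$ to show that $v$ cannot concentrate on $\mathcal B$. For a remote cavity let $e_k$ be the direction of $\nabla\phi(M_k)$, and put
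$$w_k(x):=\beta\big((x-M_k)\cdot e_k/R\big)\,\chi\big(|x-M_k|/\varepsilon\big).$$
Here $\beta(s)=\max(-12,\min(12,s))$, and $\chi\ge0$ is a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The sum $w=\sum w_k$ is bounded. Since $\nabla\phi\cdot e_k\ge1/2$ on $B_{2\varepsilon}(M_k)$, it satisfies
$$\nabla\phi\cdot\nabla w\ge(2R)^{-1}\mathbf 1_{\mathcal B}-C\varepsilon^{-1}.$$
Multiply the identity $\langle Av,v\rangle=-\tau\operatorname{div}(|v|^2\nabla\phi)$ by $w$ and integrate. With (4.4) this yields
$$\|v\|_{\mathcal B}^2\le CR\big(\tau^{-1}\|Av\|\,\|v\|+\varepsilon^{-1}\|v\|^2\big)\le CR\tau^{-3}(\tau^{1/2}+\varepsilon^{-1})\|Pv\|^2 .$$

Thus the first term on the right of (4.5) is at most $C\mu\|Pv\|^2$, where
$$\mu:=q^2R\tau^{-3}(\tau^{1/2}+\varepsilon^{-1}).$$
If $R=\varepsilon/12$, then $\mu\le C\tau^{-3}$. If $R=1/\tau$, then $q^2R\tau^{-3}$ is at most $C\varepsilon^4$ for $n=2$, and at most $C(\varepsilon^3\tau)^{2(n-2)}\le C\varepsilon^{4/3}$ for $n\ge3$. Since $\tau^{1/2}+\varepsilon^{-1}\le2\varepsilon^{-7/6}$, we get $\mu\le C\varepsilon^{1/6}$.

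In both cases the term is absorbed, provided $\tau_0$ is large and $\varepsilon_0$ is small. By (4.4), $\|\zeta\tilde{\mathbf u}\|\le e^{C\tau}\|\mathbf u\|_{O_4}$. Since $\|\mathbf u\|\le C\|\tilde{\mathbf u}\|$ and $\|\tilde{\mathbf u}\|_{O_2}\le C\|\mathbf u\|_{O_4}$, Lemma 4.1 follows in this range.

### 4.2. High frequencies: $\tau\ge\varepsilon^{-7/3}$

We shall choose a large constant $K$, then $\sigma_1$, and then $\varepsilon_0$. Until $K$ is chosen, the constants $C$, $c$ do not depend on it. The symbol $o(1)$ refers to $\varepsilon\to0$ with $K$ fixed, uniformly in $k$ and $\tau$.

**The weights.** Consider the cavities with $B_{2\varepsilon}(M_k)\not\subset O_1$. Their balls do not meet $O_0$, and $\zeta$ vanishes near all other cavities. For each of them put
$$R=R_k:=\max(a_k,K/\tau),\qquad m:=\tau R\ge K .$$
By (2.1), $R\le CK\varepsilon^{7/3}$. Hence
$$R^{4/5}\varepsilon^{-9/5}=o(1).\tag{4.6}$$

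Write $\nabla\phi(M_k)=Ge_1$ with $|e_1|=1$ and $1\le G\le C$. Choose a unit vector $e_2\perp e_1$, and put $L:=100$. Let $\chi_0$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
$$\Psi_k^\pm(x):=-G\int_r^\infty(LR/s)^{4/5}\chi_0(s/\varepsilon)\,ds,\qquad r:=|x-M_k\mp Re_2|,$$
$$\Phi^\pm:=\tau\Big(\phi+\sum_k\Psi_k^\pm\Big).$$
The function $\Psi_k^\pm$ is supported in $B_{2\varepsilon}(M_k)$. We have $|\Phi^\pm|\le C\tau$, and $\Phi^\pm=\tau\phi$ near $\partial\Omega$.

In the variable $\xi=(x-M_k)/R$, for $|\xi|\le2L$,
$$\Phi^\pm=d_k+mG\big(F^\pm(\xi)+o(1)\big),\qquad F^\pm(\xi):=\xi\cdot e_1+5L^{4/5}|\xi\mp e_2|^{1/5}.$$
The constant $d_k$ is the same for both signs. The only critical point of $F^\pm$ is $s^\pm=\pm e_2-Le_1$. We need two properties of these functions.

First, $5L^{4/5}(8^{1/5}-5^{1/5})>17$, so
$$\min_{9\le|\xi|\le12}F^\pm\ge\max_{|\xi|\le4}F^\pm+1.\tag{4.7}$$
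Second, $F^\mp(s^\pm)>F^\pm(s^\pm)$, because $\sqrt{L^2+4}>L$. Hence there is an absolute constant $\sigma\in(0,1/4)$ such that
$$\min_{|\xi-s^\pm|\le3\sigma}F^\mp>\max_{|\xi-s^\pm|\le3\sigma}F^\pm.\tag{4.8}$$

Let $\chi^\pm$ be a smooth cut-off on $\Omega$ which, at each of these cavities, vanishes for $|\xi|\le2$ and for $|\xi-s^\pm|\le\sigma$. It equals $1$ outside the sets $\{|\xi|<3\}$ and $\{|\xi-s^\pm|<2\sigma\}$, and $|\nabla^j\chi^\pm|\le CR^{-j}$ for $j=1,2$. Put $v^\pm:=e^{\Phi^\pm}\zeta\chi^\pm\mathbf u$. This function vanishes near all the cavities and belongs to $W_2^2(\Omega;\ell_2)$.

**The hypotheses of Lemma 3.4.** We omit the sign and put
$$t_k:=|\nabla\Psi_k|/r=G(LR)^{4/5}r^{-9/5}\chi_0(r/\varepsilon),\qquad h:=\tau\Big(1+\tfrac1{20}\sum_kt_k\Big).$$
Outside the balls $B_{2\varepsilon}(M_k)$ the hypotheses hold as in Section 4.1. Consider a point of $\operatorname{supp}v$ in one of these balls, and drop the index $k$. At this point $r\ge R$.

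We have $\nabla\phi=Ge_1+o(1)$. For $r\ge2LR$, $|\nabla\Psi|\le2^{-4/5}G$. For $r\le2LR$, the point stays at a fixed distance from the critical point in the variable $\xi$. Therefore
$$c\tau\le g\le C\tau.\tag{4.9}$$

For $r\le\varepsilon/2$,
$$\Psi''=t\big(I-\tfrac95\,\nabla r\otimes\nabla r\big).$$
The trace of this matrix on *every* two-dimensional plane is at least $t/5$. For $r\ge\varepsilon/2$, (4.6) gives $|\Psi''|+t=o(1)$. In particular, $|\Phi''|\le C_0h$ with $C_0$ independent of $K$.

To check the second condition in (3.3), put $t_0:=20+20\max|\phi''|$ and distinguish two cases.

- If $t\ge t_0$, the trace of $\Phi''/\tau$ on any plane is at least $t/5-2\max|\phi''|\ge2+t/10$.
- If $t\le t_0$, then $|\nabla\Psi|\le t_0\varepsilon$, so $N$ is within $\sigma_0$ of $\nabla\phi/|\nabla\phi|$. By (4.2), the trace on any plane containing $N$ is at least $3+t/5-o(1)\ge2+t/10$.

Since $2+t/10=2h/\tau$, condition (3.3) holds.

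Next, $r\ge R$ and (4.6) give
$$h\le C\tau/R,\qquad|\nabla^{2+j}\Phi|+|\nabla^jh|\le ChR^{-j}\quad(j=0,1,2).$$
With (4.9) this implies $|\nabla^jN|\le CR^{-j}$ for $j=1,2$. Hence
$$h\le Cm^{-1}g^2,\qquad|\Delta p|+|\Delta^2\Phi|\le Cm^{-2}hg^2 .$$
Also $hg^2\ge c\tau^3$. So (3.4) holds if $K$ is large and $\sigma_1$ is small.

Since $(\Delta+Q)\mathbf u=0$ in $\Omega^\varepsilon$, Lemma 3.4 yields
$$I^\pm:=\int h^\pm(g^\pm)^2|v^\pm|^2\,dx\le\big\|e^{\Phi^\pm}[\Delta,\zeta\chi^\pm]\mathbf u\big\|^2.\tag{4.10}$$
We also record that
$$h^\pm(g^\pm)^2\ge c\,m^3R^{-4}\quad\text{on }\operatorname{supp}v^\pm\cap\{|\xi|\le2L\}.\tag{4.11}$$

**Absorption of the commutators.** By (3.2) and $R^{-1}\le\tau$, the part of the right side of (4.10) over $O_3$ is at most $e^{C\tau}\|\mathbf u\|_{O_4}^2$. The rest comes from two regions at each remote cavity.

In the region $|\xi|<3$, inequality (3.2) and $R\|Q\|^{1/2}\le m$ bound the contribution by
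$$Cm^2R^{-4}\max_{|\xi|\le4}e^{2\Phi^\pm}\,\|\mathbf u\|^2_{B_{4R}}.$$
We require $K^2\sigma_1\le c_0$. Then either $R=a_k$ or $R^2\|Q\|\le c_0$, so Lemma 3.2 applies. Together with (4.7) it bounds the contribution by
$$Cm^2R^{-4}e^{C\sqrt{\sigma_1}\,m-m}\int_{D(R)}e^{2\Phi^\pm}|\mathbf u|^2\,dx .$$
For small $\sigma_1$ the exponential factor is at most $1$. By (4.11), the contribution is then at most $C/m$ times the part of $I^\pm$ over $D(R)$.

In the region $|\xi-s^\pm|<2\sigma$, inequalities (3.2) and (4.8) bound the contribution by
$$Cm^2R^{-4}\int_{|\xi-s^\pm|<3\sigma}e^{2\Phi^\mp}|\mathbf u|^2\,dx .$$
On this ball $\chi^\mp=1$, since $|s^+-s^-|=2$. So the contribution is at most $C/m$ times the part of $I^\mp$ over the ball.

Summing over the cavities and both signs, we obtain
$$I^++I^-\le CK^{-1}(I^++I^-)+e^{C\tau}\|\mathbf u\|^2_{O_4}.$$
We now fix $K$ so large that the first term on the right is absorbed.

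Outside $O_3$ and the balls $B_{3R_k}(M_k)$, at least one of $\zeta\chi^+$ and $\zeta\chi^-$ equals $1$. Hence the norm of $\mathbf u$ over this set is at most $e^{C\tau}\|\mathbf u\|_{O_4}$. At the remote cavities, Lemma 3.2 extends this bound to the balls $B_{3R_k}(M_k)$ at the cost of another factor $e^{C\tau}$. The remaining balls lie in $O_3$. This completes the proof of Lemma 4.1. $\square$

## 5. Spectral inequality and operator estimates

### 5.1. Proof of Theorem 2.1

We may assume that $u$ is real and $\|u\|=1$. Write $\mathcal H=\mathcal H_\varepsilon$, and put
$$\mu:=e^2\Lambda,\qquad\tau:=\max\big(\tau_0,\sqrt{\mu/\sigma_1}\big).$$
Choose an integer $J\in[(C_1+1)\tau,(C_1+2)\tau]$. Both $\tau$ and $J$ are comparable to $\sqrt\Lambda$. For $j\ge0$ define
$$\beta_j:=\mu\min\big(1,\sqrt{j/J}\big),\qquad(Q\mathbf x)_j:=\beta_{j+1}\mathbf x_{j+1},\qquad\mathbf u_j:=\frac{\mathcal H^ju}{\beta_1\cdots\beta_j}.$$

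Since $J!\ge(J/e)^J$, we have $\beta_1\cdots\beta_j\ge e^{-J/2}\mu^j$ for all $j$. Hence $\|\mathbf u_j\|\le e^{J/2-2j}$, and $\mathbf u$ is a $Q$-solution.

The operator $QQ^*-Q^*Q$ is diagonal, with entries $\beta_{j+1}^2-\beta_j^2$. So $\|Q\|=\mu$ and $[Q]=\mu^2/J$, and (4.1) holds. As $\mathbf u_0=u$, Lemma 4.1 gives
$$1\le e^{C_1\tau}\Big(e^{J/2}\sum_{j\le J}\mu^{-j}\|\mathcal H^ju\|_{O_4}+e^{-J}\Big).\tag{5.1}$$
By the choice of $J$, we have $e^{C_1\tau-J}\le1/2$.

It remains to estimate $\mathcal H^ju$ on $O_4$ in terms of $u$ on $\mathcal O$. For real $w$ in the form domain and real Lipschitz $\psi$,
$$\mathfrak h(e^\psi w,e^{-\psi}w)\ge-\big\||\nabla\psi|\,w\big\|^2 .$$
Hence the semigroup satisfies the Davies–Gaffney estimate for the Euclidean distance. Equivalently, $\cos(t\sqrt{\mathcal H})$ propagates supports with speed at most one [Si, Theorem 2].

Let $d:=\operatorname{dist}(O_4,\partial O_5)$, and consider the entire function
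$$F(t):=\mathbf 1_{O_4}\cos(t\sqrt{\mathcal H})u.$$
It satisfies $\|F(t)\|\le\|u\|_{\mathcal O}\le1$ for $t\in[-d,d]$, and $\|F(t)\|\le e^{d\sqrt\Lambda}$ for complex $t$ with $|t|\le d$. Apply the two-constants theorem to $\ln\|F\|$ in the two half-discs. It gives
$$\|F(t)\|\le e^{d\sqrt\Lambda}\|u\|_{\mathcal O}^{\alpha}\qquad(|t|\le d/2),$$
with an absolute constant $\alpha>0$. By Cauchy's inequalities and $J^2\le C\mu$, for $j\le J$,
$$\mu^{-j}\|\mathcal H^ju\|_{O_4}\le\mu^{-j}(2j)!\,(2/d)^{2j}e^{d\sqrt\Lambda}\|u\|_{\mathcal O}^\alpha\le e^{C\sqrt\Lambda}\|u\|_{\mathcal O}^\alpha .$$
Substituting this into (5.1), we get $1\le e^{C\sqrt\Lambda}\|u\|_{\mathcal O}^\alpha$, which is (2.2). $\square$

### 5.2. The cost of control

We use Miller's form [Mi2] of the Lebeau–Robbiano argument. Put
$$y(t)=\mathcal S_\varepsilon(t)\varphi,\qquad\mathcal N_T(\varphi):=\|y\|_{L_2((0,T)\times\mathcal O)}.$$
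It suffices to consider $T\le1$. Let $C_2$ be the constant in (2.2), and let $l\le T/2$. For $t\in[3l/2,2l]$, split $y(t)$ at the spectral level $\Lambda$. The high-frequency part has norm at most $e^{-\Lambda l/2}\|y(l)\|$. Applying (2.2) to the other part and averaging over $t$, we get
$$\|y(2l)\|\le e^{C_2\sqrt\Lambda}\Big((2/l)^{1/2}\mathcal N_T(\varphi)+2e^{-\Lambda l/2}\|y(l)\|\Big).$$

Take $\Lambda=\rho^2/l^2$ and $D:=C_2\rho+1$, where $\rho\ge1$ is fixed so that $\rho^2\ge4D$. Then
$$e^{-D/l}\|y(2l)\|-e^{-2D/l}\|y(l)\|\le(2/l)^{1/2}e^{-1/l}\mathcal N_T(\varphi).$$
The sum over $l=2^{-j}T$, $j\ge1$, telescopes and gives
$$\|\mathcal S_\varepsilon(T)\varphi\|\le Ce^{C/T}\mathcal N_T(\varphi).\tag{5.2}$$

By the Riesz theorem, null controls exist and
$$\|\mathcal K_\varepsilon^Ty_0\|=\sup\big\{|(y_0,\mathcal S_\varepsilon(T)\varphi)|:\ \mathcal N_T(\varphi)\le1\big\}.\tag{5.3}$$
This proves (2.3).

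### 5.3. Operator estimate for the controls

In this subsection $T$ is fixed, constants may depend on it, and $\delta=\delta_\varepsilon$. Let $\mathcal R_\varepsilon(z)$ and $\mathcal R_0(z)$ be the resolvents. They satisfy
$$\mathcal R_\varepsilon(z)-\mathcal R_0(z)=\big(1+(z+1)\mathcal R_\varepsilon(z)\big)\big(\mathcal R_\varepsilon(-1)-\mathcal R_0(-1)\big)\big(1+(z+1)\mathcal R_0(z)\big).$$
So their difference is $O(\delta)$ on the rays $\arg(z+1)=\pm\pi/4$. Integration along these rays gives
$$\|\mathcal S_\varepsilon(t)-\mathcal S_0(t)\|\le C\min(1,\delta/t),\qquad0<t\le T.\tag{5.4}$$
In particular, (5.2) passes to the limit. Hence (2.3) and (5.3) also hold for $\mathcal H_0$.

Let $\|y_0\|\le1$ and $0<\eta\le T/2$. We claim that for either system
$$\|\mathcal K^{T-\eta}y_0\|\le\|\mathcal K^Ty_0\|+C\eta.\tag{5.5}$$
Indeed, if $\mathcal N_{T-\eta}(\varphi)\le1$, then $\|\mathcal S(T/4)\varphi\|\le C$ by (5.2). It follows that
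$$\mathcal N_T(\varphi)\le1+C\eta,\qquad\|\mathcal S(T)\varphi-\mathcal S(T-\eta)\varphi\|\le C\eta.$$
Now (5.3) gives (5.5).

Label the two systems $1$ and $2$, in either order. Let $f_1$ be $\mathcal K_1^{T-\eta}y_0$, extended by zero to $(0,T)$. It is a null control for system $1$. When applied to system $2$, it leaves at time $T-\eta$ a state of norm at most $C\sqrt\delta$, by (5.4). By (2.3), this state can be steered to zero in the remaining time at a cost of at most $Ce^{C_3/\eta}\sqrt\delta$, where $C_3$ is fixed.

Take $\eta=4C_3/|\ln\delta|$. We obtain a null control $f_2$ for system $2$ with
$$\|f_2-f_1\|\le C\delta^{1/4}\le C\eta.$$
By (5.5),
$$\|\mathcal K_2^Ty_0\|\le\|f_2\|\le\|\mathcal K_1^Ty_0\|+C\eta.$$
By symmetry, the norms of the two optimal controls differ by at most $C\eta$. Thus $\|f_i\|\le\|\mathcal K_i^Ty_0\|+C\eta$ for $i=1,2$.

The optimal control is orthogonal to differences of null controls, so
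$$\|f_i-\mathcal K_i^Ty_0\|^2=\|f_i\|^2-\|\mathcal K_i^Ty_0\|^2\le C\eta .$$
Hence $\|\mathcal K_1^Ty_0-\mathcal K_2^Ty_0\|\le C\sqrt\eta$. This is (2.4), and Theorem 2.2 is proved. $\square$

### 5.4. Sharpness of the size condition

Partition $\mathbb R^n$ into cubes of side $4\varepsilon$. In each cube that meets $\mathcal O$, place a concentric Dirichlet ball of radius $a/2$, and make no other cavities. Let $u_\varepsilon$ be the normalized ground state and $\lambda_\varepsilon$ its eigenvalue. For small $\varepsilon$, a fixed ball in $\Omega\setminus\overline{\mathcal O}$ contains no cavity, so $\lambda_\varepsilon\le C$.

Integrating along the rays from the center of each perforated cube, we get
$$\|u_\varepsilon\|_{\mathcal O}^2\le C\varepsilon^n\int_{a/2}^{2\sqrt n\,\varepsilon}r^{1-n}\,dr\;\|\nabla u_\varepsilon\|^2 .$$
For supercritical $a$ the right side tends to zero. Hence (2.2) fails for a bounded $\Lambda$. Taking $y_0=u_\varepsilon$ and $\varphi$ proportional to $u_\varepsilon$ in (5.3), we also get
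$$\|\mathcal K_\varepsilon^T\|\ge T^{-1/2}e^{-T\lambda_\varepsilon}\|u_\varepsilon\|_{\mathcal O}^{-1}\to\infty.$$
This proves Theorem 2.3. $\square$
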